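\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}

\renewcommand{\setminus}{{\smallsetminus}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\bdy}{{\partial}}
\newcommand{\vol}{{\rm Volume}}
\newcommand{\area}{{\rm Area}}
\newcommand{\Cr}{{\rm cr}}
\newcommand{\tw}{{\rm tw}}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\begin{document}
\title{Cusp areas of alternating links and random geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cusp area of a hyperbolic alternating knot exceeds one twelfth of the twist number of any prime alternating diagram. The constant previously known was about $2\times 10^{-19}$; ours is within a factor of $20$ of the best possible. The estimate extends to links, and shows that the cusp densities of hyperbolic alternating links are bounded away from zero. For twist reduced diagrams without bigons, we obtain an inequality for cusp shapes whose constant is within five per cent of optimal.
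\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

One would like to read the geometry of a hyperbolic knot complement from a diagram, with estimates that are close to the truth. For the volume of an alternating link, this was done by Lackenby \cite{lackenby}. For cusp area, Lackenby and Purcell \cite{lp} answered a question of Thistlethwaite by proving that
\[ 2.278\times 10^{-19}\,(\tw(D)-2) \leq \area(\bdy C) < 10\sqrt3\,(\tw(D)-1). \]
Here $C$ is the maximal cusp of a hyperbolic knot, and $\tw(D)$ is the twist number of a prime, twist reduced alternating diagram $D$. The two constants are about twenty orders of magnitude apart, and we know of no later improvement to the lower one. In this paper we close most of the gap.

\begin{theorem}\label{thm:main}
Let $K$ be a hyperbolic knot with a prime alternating diagram $D$, and let $C$ be the maximal cusp of $S^3\setminus K$. Then
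\[ \area(\bdy C) \geq A\,\tw(D), \qquad\text{where } A=\frac{16\sqrt2}{81\pi}>\frac1{12}. \]
\end{theorem}

The diagram need not be twist reduced. The figure-eight knot has cusp area $2\sqrt3$ and twist number $2$, so $A$ cannot be replaced by any number greater than $\sqrt3$, which is less than $20A$.

The same argument bounds slope lengths. The corresponding constant in \cite{lp} is $7.593\times10^{-20}$.

\begin{corollary}\label{cor:slope}
With $K$, $D$ and $C$ as above, every non-meridional slope on $\bdy C$ has length at least $2^{-1/4}A\,\tw(D)>\tw(D)/14$.
\end{corollary}

Both statements are deduced from a theorem about links, which we give after some definitions.

\subsection{Alternating diagrams}
We view a diagram $D$ as a 4--valent graph in $S^2$, and write $\Cr(D)$ for its number of crossings. It is \emph{prime} if every simple closed curve that meets it transversely in two points of its edges has no crossings on one side. A \emph{twist region} is either a maximal chain of bigon regions arranged end to end, or a crossing that meets no bigon. The \emph{twist number} $\tw(D)$ counts the twist regions. The diagram is \emph{twist reduced} if any two crossings that have the same pair of opposite regions lie in the same twist region.

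\subsection{Cusps}

\begin{define}
Let $K$ be a component of a hyperbolic link $L$. Choose a horospherical torus about $K$, scale it so that its meridian has length one, and let $a(K)$ be the resulting area. Thus $a(K)$ is the imaginary part of the cusp shape. Let $a(L)$ be the sum of $a(K)$ over the components of $L$.
\end{define}

By Shimizu's lemma, the cusps whose meridians have length one are embedded and have disjoint interiors. So $a(L)$ is also the total area of an actual system of cusps.

\begin{theorem}\label{thm:links}
Let $L$ be a hyperbolic link with a prime alternating diagram $D$. Then
\[ a(L)\geq \frac{16}{81\pi}\,\tw(D) > \frac{\tw(D)}{16}. \]
\end{theorem}

When there are no bigons, we can say considerably more.

\begin{theorem}\label{thm:nobigons}
Let $L$ be a hyperbolic link with a prime, twist reduced alternating diagram $D$ that has no bigons. Then
\[ a(L)+\frac{\tw(D)^2}{a(L)} \leq \pi\,(\tw(D)-2). \]
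In particular $a(L)>0.359\,\tw(D)$, and if $L$ is a knot then its maximal cusp has area greater than $\tw(D)/2$.
\end{theorem}

The constant $\pi$ cannot be replaced by any number less than $3$. Indeed, the complement of the Borromean rings is a union of two regular ideal octahedra, and each cusp is tiled by four squares with the meridian as a diagonal. Hence $a(L)=\tw(D)=6$, and the inequality reads $12\leq 4\pi$.

\subsection{Cusp density}
The \emph{cusp density} of a hyperbolic link is the largest proportion of the volume of its complement that can be filled by disjoint embedded cusps. Lackenby and Purcell showed that it is bounded away from zero for alternating knots. By work of Lackenby, Agol and D.~Thurston \cite{lackenby}, the volume of $S^3\setminus L$ is at most $10v_3(\tw(D)-1)$, where $v_3\approx1.01494$. The volume of a cusp is half its area, so Theorems \ref{thm:main} and \ref{thm:links} give the following.

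\begin{corollary}\label{cor:density}
Every hyperbolic alternating link has cusp density greater than $1/325$. Every hyperbolic alternating knot has cusp density greater than $1/230$.
\end{corollary}

\subsection{Slope length and Dehn surgery}
Before \cite{lp}, linear lower bounds on slope length were known for highly twisted knots, by Purcell \cite{purcell:cusps}, and for 2--bridge knots, by Futer, Kalfagianni and Purcell \cite{fkp:farey}. Bavier \cite{bavier} has since carried the method of \cite{lp} over to knots that alternate on surfaces, again with very small constants.

Such bounds control the volumes of Dehn fillings. By \cite{fkp:filling}, filling along a slope of length $\ell>2\pi$ gives a hyperbolic manifold, whose volume is at least $(1-(2\pi/\ell)^2)^{3/2}$ times the original volume. This factor exceeds $1/2$ when $\ell\geq 10.39$. So Corollary~\ref{cor:slope} has the following consequence, which in \cite{lp} required twist number at least $1.361\times10^{20}$.

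\begin{corollary}\label{cor:surgery}
Let $K$ be a hyperbolic knot with a prime alternating diagram $D$, and suppose $\tw(D)\geq139$. Then every non-trivial surgery on $K$ gives a hyperbolic manifold of volume at least $\frac12\vol(S^3\setminus K)$.
\end{corollary}

\subsection{Crossing arcs and the optimal constant}
Thistlethwaite conjectured that the crossing arcs of an alternating knot have length at most $\log 8$ outside the maximal cusp; see \cite{lp}. Together with the packing estimate of \cite{lp}, this would give cusp area at least $(\sqrt3/64)\,\tw(D)$ for twist reduced diagrams. Theorem \ref{thm:main} gives more than three times as much, unconditionally. However, we do not settle the conjecture itself. Nor do we determine the optimal constant in Theorem~\ref{thm:main}, or improve the general upper bound of \cite{lp}.

\subsection{Organization}
Our proof does not look for short arcs. Instead, we count how often a random geodesic crosses the faces of the checkerboard polyhedra. Crofton's formula bounds this count above by the area of the faces. On the other hand, if the cusp area is small, then the faces are crowded together in the cusp, and a geodesic that enters the cusp must cross many of them.

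Several ingredients are borrowed. The two checkerboard surfaces were used to estimate cusp size in \cite{acfgk} and \cite{lp}. The nonpositively curved complex that we use is classical, and a version of it was compared with the hyperbolic structure by Sakai and Sakuma \cite{sakai-sakuma}, following Agol. Our arguments with curves in the diagram are in the style of \cite{lackenby}. Lemma~\ref{lemma:order} is an analogue of Behrstock's inequality \cite{behrstock}, and our use of it is modeled on \cite{bbf}.

Section \ref{sec:bounded} sets up the method, applies it to diagrams whose twist regions have bounded length, and proves Theorem \ref{thm:nobigons}. Section \ref{sec:general} deals with twist regions of arbitrary length and proves the remaining results.

\section{Twist regions of bounded length}\label{sec:bounded}

In this section we bound cusp area in terms of the crossing number and the length of the longest twist region. This case needs less combinatorics than the general one, and already contains all of the geometry.

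Throughout, $L$ is a hyperbolic link with a prime alternating diagram $D$, and $S^3\setminus L=\HH^3/\Gamma$. Put $c=\Cr(D)$ and $t=\tw(D)$, and write $x_+=\max(x,0)$. Color the regions of $D$ black and white in checkerboard fashion. Since $D$ is prime and is not the standard diagram of a $(2,q)$--torus link, it has the following properties.
\begin{enumerate}
\item[(D1)] Each region is bounded by an embedded cycle, two regions share at most one edge, and no two crossings meet the same four regions.
\item[(D2)] Let $e$ be an edge of a region $F$. If the regions opposite $F$ at the two ends of $e$ coincide, then $e$ is an edge of a bigon.
\item[(D3)] Each crossing lies in exactly one twist region. If a twist region has $n\geq2$ crossings, the two regions alongside it have at least $n+1$ sides each.
\end{enumerate}
For (D2), note that the region across $e$ from $F$ meets the common opposite region in an edge at each end of $e$, and these edges are equal by (D1).

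\subsection{The dual square complex}
The link complement is the union of a \emph{top} and a \emph{bottom} ideal polyhedron; see \cite{menasco} or \cite[Chapter 11]{purcell:book}. The boundary of each is a copy of $D$, with ideal vertices at the crossings. We do not collapse the bigons. Orient the edges of $D$ clockwise around white regions and counterclockwise around black ones. Then at each crossing, two opposite edges point in and the other two point out. For a suitable choice of coloring, each top face is glued to the same bottom face by the rotation that moves every corner one step forward. The ideal edges are identified in fours, and the faces of each color form a checkerboard surface. We take this decomposition to be a vertical product in the cusps, and lift it to $\HH^3$.

Let $X$ be the dual complex. It has a vertex for each polyhedron in $\HH^3$, a black or white edge for each face, and a square for each ideal edge. We use the same name for a polyhedron or face and for its dual cell. The link of each vertex is the dual graph of $D$, which is bipartite and has no multiple edges. So $X$ is a CAT(0) square complex. It is the universal cover of the Dehn complex of $D$; see \cite[Chapter II.5]{bh}.

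We call the hyperplanes of $X$ \emph{walls}. The faces dual to a wall form a lift of a checkerboard surface. So every wall has a color, and distinct walls of one color are disjoint. The vertices on either side of a wall span a convex subcomplex, called a \emph{half-space}. For a convex subcomplex $Y$, let $\pi_Y$ be the nearest point projection of vertices to $Y$. We use the following standard facts about convex subcomplexes $Y$ and $Z$; see \cite{sageev} and \cite[Section 2]{bhs}.
\begin{enumerate}
\item[(C1)] A wall separates $\pi_Y(x)$ from $\pi_Y(y)$ if and only if it crosses $Y$ and separates $x$ from $y$. The image $\pi_Y(Z)$ is convex, and the walls crossing it are those that cross both $Y$ and $Z$.
\item[(C2)] If $Y$ meets $Z$, then $\pi_Y(Z)=Y\cap Z$.
\item[(C3)] If $Y$ and $Z$ are disjoint, then $X$ contains a product $\pi_Y(Z)\times[0,d]$, with $d\geq1$, whose ends are $\pi_Y(Z)$ and $\pi_Z(Y)$. The walls dual to the edges of $[0,d]$ separate $Y$ from $Z$.
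\end{enumerate}

A small horosphere about a parabolic point $p$ is tiled by quadrilateral cross-sections of the polyhedra. The dual square grid maps to $X$ by a local isometry, by (D1), and so embeds as a convex subcomplex $E$. We call $E$ the \emph{flat} at $p$.

A vertex of $E$ is a polyhedron with an ideal vertex at $p$, and that ideal vertex is labeled by a crossing $x$. Define its \emph{strand} to be the pair of edges of $D$ pointing out of $x$ if the polyhedron is a top one, and into $x$ otherwise. Each of the four faces at $x$ contains exactly one edge $e$ of the strand. Passing through the face leads to the ideal vertex at the other end of $e$, and we say that this edge of $E$ \emph{lies over} $e$.

Thus the cusp torus of a component $K$ has one dual vertex for each visit of $K$ to a crossing. Consecutive visits are joined by one black and one white edge, which together form a meridian. We may therefore give $E$ coordinates $(i,j)\in\ZZ^2$, so that black edges change $i$, white edges change $j$, and the meridian acts as translation by $(1,-1)$. Call $i+j$ the \emph{row} of a vertex. The edges between two consecutive rows all lie over the same edge of $D$. A longitude shifts rows by $c_K$, the number of edges of $D$ on $K$.

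\begin{define}
A \emph{passage} of a flat $E$ is a maximal interval of rows in which consecutive rows are joined by edges lying over edges of bigons. It records one trip of $L$ through a twist region, and has as many rows as that region has crossings. A subset of $E$ is \emph{small} if there is a passage such that all its vertices lie in that passage or in the two adjacent rows.
\end{define}

A \emph{straight segment} in $E$ is a connected subcomplex of a grid line, possibly a single vertex.

\begin{lemma}\label{lemma:halfspace}
Let $Z$ be a half-space disjoint from a flat $E$. Then $\pi_E(Z)$ is a straight segment whose interior vertices lie in a single passage. In particular, it is small.
\end{lemma}

\begin{proof}
Say the wall bounding $Z$ is white. A wall that crosses both $E$ and $Z$ must cross this wall, and so is black. By (C1), $S=\pi_E(Z)$ is a black straight segment. By (C3), there is a strip $S\times[0,1]$ in $X$ whose transverse edges are white and do not lie in $E$.

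Let $\Pi$ and $\Pi'$ be consecutive interior vertices of $S$, joined by a black face $B$. Their ideal vertices corresponding to $E$ are consecutive corners $x$ and $x'$ of $B$. Let $B_1$ and $B_1'$ be the regions opposite $B$ at $x$ and $x'$. The transverse edge at $\Pi$ is a white region $W$ that is adjacent to both $B$ and $B_1$, and has no corner at $x$. So there is a simple closed curve $\alpha$ in the projection sphere running through $x$, $B$, $W$, $B_1$. Similarly, $\Pi'$ gives a curve $\alpha'$ through $x'$, $B$, $W'$, $B_1'$.

The gluing map of $B$ rotates it by one step, taking $x$ to $x'$ and the side shared with $W$ to the side shared with $W'$. The first of these sides does not meet $x$. So the endpoints of $\alpha\cap B$ and $\alpha'\cap B$ alternate around $\bdy B$, and we may draw the curves to cross exactly once in $B$. They must therefore meet again. Since $W\neq W'$ by (D1), this forces $B_1=B_1'$. By (D2), the edge from $x$ to $x'$ is an edge of a bigon, so $\Pi$ and $\Pi'$ lie in the same passage.
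\end{proof}

Suppose that distinct flats $E$ and $E'$ meet. Their intersection $R$ is convex, so it is a product of intervals in each of them. Say that a wall \emph{borders $R$ in $E'$} if it is dual to an edge of $E'$ with exactly one endpoint in $R$. Such a wall does not cross $E$, by (C1) and (C2). Hence the half-space beyond it is disjoint from $E$, and its projection to $E$ contains the side of $R$ that faces the wall.

\begin{lemma}\label{lemma:intersection}
Let $E$ and $E'$ be distinct flats. Then $\pi_E(E')$ is small. If $R=E\cap E'$ contains a square, then $R$ is an $n\times1$ rectangle, and:
\begin{enumerate}
\item in each flat, all rows of $R$ other than the first and last lie in a single passage;
\item each corner of $R$ lies in that passage for at least one of the two flats.
\end{enumerate}
\end{lemma}

\begin{proof}
If the flats are disjoint, apply Lemma \ref{lemma:halfspace} to a wall separating them. If $R$ is a straight segment, apply it to a wall that borders $R$ in $E'$ and faces all of $R$.

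Suppose $R$ contains a square. At each vertex of $R$, the two flats correspond to distinct crossings $x$ and $x'$. These do not meet the same four regions, so $R$ contains no $2\times2$ block, and has width one. Consider an edge shared by two squares of $R$. In the polyhedron at one of its ends, it is a face with two distinct sides joining $x$ to $x'$. So this face is a bigon. This proves (1), and shows that $R$ is finite and small.

Now let $\Pi$ be a corner of $R$. The square of $R$ at $\Pi$ is dual to an edge $e$ of $\Pi$ joining $x$ to $x'$. This edge points out of one of its ends and into the other, so for one of the two flats it does not belong to the strand. For that flat, the two faces containing $e$ contain different edges of the strand. Hence one neighbor of $\Pi$ in $R$ is in a higher row and the other is in a lower row. This proves (2).
\end{proof}

\begin{lemma}\label{lemma:commonwalls}
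If every twist region has at most $N$ crossings, then at most $N+1$ walls of each color cross two given distinct flats. If $D$ is twist reduced and has no bigons, then at most one wall of each color does so.
\end{lemma}

\begin{proof}
The walls that cross both $E$ and $E'$ are those that cross $\pi_E(E')$. This set is small, so it meets at most $N+2$ rows. The first statement follows.

For the second, the hypothesis says that no two crossings have the same pair of opposite regions. Suppose $\pi_E(E')$ contains two consecutive black edges $B_1$ and $B_2$, meeting at $\Pi$. As regions, these are opposite at the crossing $x$ corresponding to $E$. If $E'$ met $E$, they would also be opposite at the crossing corresponding to $E'$. So the flats are disjoint, and (C3) provides a strip of width two running from $E$ to $E'$.

The middle line of the strip leaves $\Pi$ through a white face $W$, which is adjacent to $B_1$ and $B_2$ and has no corner at $x$. Let $\alpha$ be a simple closed curve through $x$, $B_1$, $W$, $B_2$. The sides of $W$ shared with $B_1$ and $B_2$ are not consecutive, since otherwise $B_1$ and $B_2$ would be opposite at a second crossing. The gluing map of $W$ moves these sides one step, to sides shared with black regions $B_1'$ and $B_2'$. So the four sides are distinct and alternate around $W$, and the four black regions are distinct by (D1).

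The strip now either ends on $E'$ or continues. Accordingly, $B_1'$ and $B_2'$ are either opposite at a crossing or both adjacent to a white region other than $W$. In each case, there is a closed curve through $B_1'$, $W$, $B_2'$ and this crossing or region that meets $\alpha$ transversely in exactly one point. This is impossible.
\end{proof}

\subsection{Random geodesics and cusp area}
For each component $K$ of $L$, fix a flat $E_K$ over its cusp, with stabilizer $\Gamma_K$. When working with $E_K$, we use the upper half-space model in which its parabolic point is $\infty$ and the meridian is $z\mapsto z+1$. Then $\CC/\Gamma_K$ has area $a(K)$.

We first extend the projections to the sphere at infinity. We use the theorem that the checkerboard surfaces of a prime alternating diagram of a hyperbolic link are quasifuchsian; see \cite{adams:qf}, or \cite{fkp:qf} for another proof. In particular, the limit sets of their lifts have area zero.

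\begin{lemma}\label{lemma:ideal}
Let $z\in\bdy\HH^3$ lie in none of these limit sets. For each flat $E$, there is a vertex $\pi_E(z)$ of $E$ and a neighborhood $U$ of $z$ in $\HH^3\cup\bdy\HH^3$, such that $\pi_E(\Pi)=\pi_E(z)$ for every polyhedron $\Pi$ meeting $U$. If $E$ is the flat at $\infty$, then $\pi_E(z)$ takes finitely many values on each bounded subset of $\CC$.
\end{lemma}

\begin{proof}
We may take $E=E_K$. The walls crossing $E$ correspond to the integer translates of one black lift and one white lift. Each lift lies within bounded distance of the convex hull of its limit set. That limit set lies within bounded Euclidean distance of a line whose direction is the boundary slope, which is not real. So the closures of these lifts form a locally finite family away from $\infty$, and a small half-ball $U$ about $z$ misses them all. Both statements now follow from (C1).
\end{proof}

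If $f$ is a function on the vertices of $E$, we write $f(y)$ for $f(\pi_E(y))$, where $y$ is a vertex of $X$ or a point at infinity as in the lemma. When only finitely many flats are under discussion, such a point can be replaced by a polyhedron with the same projections.

Let $\G$ be the space of oriented geodesics $\gamma=(z,w)$ of $\HH^3$, with the isometry invariant measure
\[ d\lambda=\frac{d^2z\,d^2w}{|z-w|^4}. \]
Call $\gamma$ \emph{generic} if it misses every geodesic joining two parabolic points, and its endpoints avoid the limit sets above, the fixed points of non-trivial elements of $\Gamma$, and all circles through three parabolic points. Almost every geodesic is generic.

A \emph{polygon} $Q=[p_1,\dots,p_n]$ is a cyclic sequence of parabolic points, with $n\geq2$. It can be spanned by $n-2$ oriented geodesic ideal triangles, which may be degenerate. For generic $\gamma$, let $\gamma\cdot Q$ be the signed intersection number with these triangles. This depends only on the 1--cycle $\bdy Q$, and is additive in it. Indeed, a 2--cycle of ideal triangles bounds a finite sum of ideal tetrahedra, and $\gamma$ leaves every tetrahedron that it enters.

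Choose a transverse direction for each face $F$, from a polyhedron $F^-$ to a polyhedron $F^+$, and orient $F$ as part of $\bdy F^-$. The ideal vertices of $F$ then form a polygon, which we also call $F$.

\begin{lemma}\label{lemma:stokes}
Let $\gamma=(z,w)$ be generic, and let $\psi$ be a real function on the vertices of a flat $E$. Then
\[ \psi(w)-\psi(z)=\sum_F(\gamma\cdot F)\,\big(\psi(F^+)-\psi(F^-)\big), \]
where the sum is over all faces in $\HH^3$ and has finitely many non-zero terms.
\end{lemma}

\begin{proof}
Straighten the faces, by spanning them equivariantly by ideal triangles. For a polyhedron $\Pi$, let $n_\Pi(\xi)$ be the winding number of its straightened boundary about $\xi\in\HH^3$. This vanishes outside the convex hull of the ideal vertices of $\Pi$. These hulls form a locally finite family, and each lies within a uniformly bounded distance of its polyhedron.

When $\xi$ crosses the straightened face $F$ positively, $n_{F^-}$ falls by one and $n_{F^+}$ rises by one. So $\sum_\Pi n_\Pi$ is constant. High in a cusp, straightening moves the tiles of the cusp torus by a homotopy, so they still cover it with degree one. Hence $\sum_\Pi n_\Pi=1$.

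Now let $g(\xi)=\sum_\Pi n_\Pi(\xi)\,\psi(\Pi)$. By Lemma \ref{lemma:ideal}, if $\xi\in\gamma$ is close enough to $z$, then $\psi(\Pi)=\psi(z)$ for every $\Pi$ whose hull contains $\xi$. So $g=\psi(z)$ on this end of $\gamma$, and the faces that meet this end contribute nothing to the sum. The same holds at $w$. The sum adds up the finitely many jumps of $g$ in between.
\end{proof}

The next two results are the upper and lower estimates for our count.

\begin{prop}\label{prop:crofton}
Let $\T$ be a family of ideal triangles, indexed equivariantly by a free $\Gamma$--set with finitely many orbits, and let $\omega\colon\T\to[0,\infty)$ be invariant. Let $\Phi(\gamma,E)$ and $m(\gamma,E,\Delta)$ be non-negative, measurable, $\Gamma$--invariant functions of a geodesic $\gamma$, a flat $E$ and a triangle $\Delta\in\T$. Suppose that, for almost every $\gamma$,
\[ \Phi(\gamma,E)\leq\sum_{\Delta\cap\gamma\neq\emptyset}m(\gamma,E,\Delta) \qquad\text{and}\qquad \sum_E m(\gamma,E,\Delta)\leq\omega(\Delta). \]
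Then
\[ \sum_K\int_{\G/\Gamma_K}\Phi(\gamma,E_K)\,d\lambda\ \leq\ \frac{\pi^2}{2}\sum_{\Delta\in\T/\Gamma}\omega(\Delta). \]
\end{prop}

\begin{proof}
By invariance, the measure of the geodesics that cross a region of a geodesic plane is a constant multiple of its area. This is Crofton's formula \cite{santalo}. To find the constant, take the region above $[0,1]\subset\RR$ at height at least $1$, which has area $1$. Write $w-z=\rho e^{i\phi}$ and $z=x-s\rho e^{i\phi}$, with $x,s\in[0,1]$. Then $d\lambda=\rho^{-2}|\sin\phi|\,dx\,ds\,d\rho\,d\phi$, and the geodesic passes over $x$ at height $\rho\sqrt{s(1-s)}$. So the constant is
\[ 4\int_0^1\sqrt{s(1-s)}\,ds=\frac\pi2. \]
Hence the geodesics that meet an ideal triangle have measure at most $\pi^2/2$.

Integrate $m$ over the triples $(\gamma,E,\Delta)$ with $\gamma\cap\Delta\neq\emptyset$, modulo $\Gamma$. One fundamental domain is given by taking $\Delta$ from a set of orbit representatives. This shows that the integral is at most the right-hand side. Another is given by taking $E$ to be some $E_K$, and $z$ in a fundamental parallelogram for $\Gamma_K$. This shows that it is at least the left-hand side.
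\end{proof}

\begin{lemma}\label{lemma:jensen}
Let $f\colon\CC\to\RR$ be measurable, and suppose that $f-\ell$ is bounded and $\Gamma_K$--invariant for some real linear function $\ell$. Then, for every $k>0$,
\[ \int_{\G/\Gamma_K}\big(|f(w)-f(z)|-k\big)_+\,d\lambda\ \geq\ \frac{\pi\,a(K)\,|\nabla\ell|^2}{2k}. \]
\end{lemma}

\begin{proof}
Put $\sigma=|\nabla\ell|$, which we may assume is positive. For fixed $\zeta$, the mean of $f(z+\zeta)-f(z)$ over $z\in\CC/\Gamma_K$ is $\ell(\zeta)$. Choose orthonormal coordinates $(x,y)$ for $\zeta$ so that $\ell(\zeta)=\sigma y$. By Jensen's inequality, the integral is at least
\[ a(K)\iint\frac{(\sigma|y|-k)_+}{(x^2+y^2)^2}\,dx\,dy=\pi\,a(K)\int_{k/\sigma}^\infty\frac{\sigma y-k}{y^3}\,dy=\frac{\pi\,a(K)\,\sigma^2}{2k}. \qedhere \]
\end{proof}

\begin{theorem}\label{thm:bounded}
Suppose every twist region of $D$ has at most $N$ crossings. Let $k=1$ if $D$ is twist reduced and has no bigons, and let $k=N+1$ otherwise. Then
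\[ a(L)+\frac{c^2}{a(L)}\leq\pi k\,(c-2). \]
\end{theorem}

\begin{proof}
The diagram has $c+2$ regions, with $4c$ sides in all. So the faces can be spanned by a family $\T$ with $2c-4$ orbits of triangles.

For a generic geodesic $\gamma=(z,w)$ and a flat $E$ with coordinates $(i,j)$, define
\[ \psi_E=\big(|i-i(z)|-k\big)_+ + \big(|j-j(z)|-k\big)_+. \]
Let $\Phi(\gamma,E)=\psi_E(w)$. For a triangle $\Delta$ of a face $F$, let $m(\gamma,E,\Delta)=|\psi_E(F^+)-\psi_E(F^-)|$, which is $0$ or $1$. Lemma \ref{lemma:stokes} gives the first hypothesis of Proposition \ref{prop:crofton}.

We claim that the second holds with $\omega=1$. Say $F$ is black, and is dual to the wall $P_0$. Suppose $\psi_E$ and $\psi_{E'}$ both change across $F$, and replace $z$ by a polyhedron with the same projections to $E$ and $E'$. The black walls that separate $F$ from $z$ are disjoint, so they can be listed as $P_1,P_2,\dots$ in order from $F$. Each of the two flats crosses $P_0$ and at least $k$ of these walls. Being connected, each crosses all of $P_0,\dots,P_k$. So $E=E'$ by Lemma \ref{lemma:commonwalls}, proving the claim.

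By Lemma \ref{lemma:ideal}, the coordinates $i$ and $j$ of $E_K$ define functions almost everywhere on $\CC$. Each changes by a constant under each element of $\Gamma_K$. So they differ from linear functions $\ell_1$ and $\ell_2$ by bounded invariant functions. We have $\ell_1(1)=1$ and $\ell_2(1)=-1$. Also, $\ell_1+\ell_2$ takes the value $\pm c_K$ on a longitude, whose imaginary part is $\pm a(K)$. Hence
\[ |\nabla\ell_1|^2+|\nabla\ell_2|^2\geq 2+\frac{c_K^2}{2a(K)^2}. \]
Lemma \ref{lemma:jensen} and Proposition \ref{prop:crofton} now give
\[ \sum_K\left(a(K)+\frac{c_K^2}{4a(K)}\right)\leq\pi k\,(c-2). \]
Since $\sum_K c_K=2c$, the theorem follows from the Cauchy--Schwarz inequality.
\end{proof}

To pass to the maximal cusp of a knot, we use the following result of Adams~\cite{adams:waist}, as did Lackenby and Purcell.

\begin{theorem}[Adams]\label{thm:waist}
On the maximal cusp of a hyperbolic knot other than the figure-eight knot and the knot $5_2$, every slope has length at least $2^{1/4}$.
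\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:nobigons}]
Here $c=t$ and $k=1$, so Theorem \ref{thm:bounded} is the required inequality. It implies that $a(L)/t>(\pi-\sqrt{\pi^2-4})/2>0.359$. Every prime diagram with four or five crossings has a bigon, so $L$ is neither of the exceptions in Theorem \ref{thm:waist}. If $L$ is a knot, its maximal cusp therefore has area at least $\sqrt2\,a(L)>t/2$.
\end{proof}

\section{Twist regions of arbitrary length}\label{sec:general}

Long twist regions cause two difficulties in the proof of Theorem \ref{thm:bounded}. They make the number of triangles large, and they allow many flats to count the same crossing of a face. We deal with the first by showing that most of the triangles alongside a twist region cancel. We deal with the second by measuring progress through a flat in such a way that each passage has bounded size.

Let $t_2$ be the number of twist regions with at least two crossings.

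\subsection{Twist lines}
Consider a twist region with $n\geq2$ crossings, and let $F$ and $G$ be the two regions alongside it. Number its crossings $x_1,\dots,x_n$ so that the bigon edges on $F$ point from $x_i$ to $x_{i+1}$. Those on $G$ then point the other way.

\begin{define}
A \emph{twist line} of this twist region is a bi-infinite edge path $T=(\Pi_k)_{k\in\ZZ}$ in $X$ that leaves each top polyhedron through $F$ and each bottom polyhedron through $G$.
\end{define}

Each vertex of $X$ lies on exactly one twist line of the given twist region. Consecutive edges of $T$ are distinct and have the same color, so $T$ is convex.

\begin{lemma}\label{lemma:linesmall}
The projection of a twist line to any flat is small.
\end{lemma}

\begin{proof}
If $T$ is disjoint from the flat $E$, use (C3) and Lemma \ref{lemma:halfspace}. Otherwise $\pi_E(T)=T\cap E$ is a straight segment. Two consecutive interior vertices of this segment correspond to the two ends of an edge of $F$ or $G$, and at both ends $F$ and $G$ are opposite. By (D2), this is an edge of a bigon. So the interior vertices lie in one passage.
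\end{proof}

The step from $\Pi_k$ to $\Pi_{k+1}$ identifies $x_i$ with $x_{i+1}$ for $1\leq i<n$. So there are parabolic points $p_r$, for $r\in\ZZ$, such that the ideal vertex $x_i$ of $\Pi_k$ is $p_{k-i}$. The face between $\Pi_k$ and $\Pi_{k+1}$ has $p_{k-n},\dots,p_k$ as consecutive vertices. Define the \emph{side polygon} $S_k$ and the \emph{quadrilateral} $Q_k$ of $T$ by
\[ S_k=[p_{k-n},\dots,p_k], \qquad Q_k=[p_{k-1},\,p_k,\,p_{k-n},\,p_{k-n-1}]. \]
Then $\bdy S_k-\bdy S_{k-1}=\bdy Q_k$.

In the top polyhedron, the $n$ sides that a side polygon shares with its face are those that point into $x_1,\dots,x_n$. So side polygons of different twist regions have no side of the face in common. Cut all the side polygons off a face $F$, and call what remains its \emph{core} $F^\circ$. By (D3), this is a polygon with at least two sides.

Span the cores and the quadrilaterals equivariantly by ideal triangles. A twist region with $n$ crossings removes $n-1$ triangles from each of two faces. So the number of orbits of \emph{core triangles} is
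\[ (2c-4)-2(c-t)=2t-4. \]
The quadrilaterals are indexed by pairs consisting of a polyhedron and a twist region with at least two crossings. So they give $4t_2$ orbits of triangles, which we call \emph{twist triangles}. Neither count depends on the lengths of the twist regions.

For a set $Y$ of vertices of $X$, write $\osc_Y\psi=\sup_Y\psi-\inf_Y\psi$. In this notation, a face $F$ stands for the pair $\{F^-,F^+\}$.

\begin{prop}\label{prop:telescope}
Let $\gamma=(z,w)$ be generic, and let $\psi$ be a real function on the vertices of a flat. Then
\[ |\psi(w)-\psi(z)|\ \leq\ \sum_F|\gamma\cdot F^\circ|\,\osc_F\psi\ +\ \frac12\sum_T\sum_k|\gamma\cdot Q_k|\,\osc_T\psi, \]
where $T$ runs over the twist lines of all twist regions, and $Q_k$ over the quadrilaterals of $T$.
\end{prop}

\begin{proof}
In Lemma \ref{lemma:stokes}, split each face into its core and its side polygons. The cores contribute at most the first sum.

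Fix a twist line $T$, and direct its faces from $\Pi_k$ to $\Pi_{k+1}$. As parts of $\bdy\Pi_k$, the two regions alongside the twist region run through $x_1,\dots,x_n$ in opposite orders. The line enters $\Pi_k$ through one of them and leaves through the other. So these two directed faces induce the same order on $p_{k-n},\dots,p_{k-1}$. Up to one overall sign, the side polygons of $T$ therefore contribute
\begin{equation}\label{eq:side}
\sum_k(\gamma\cdot S_k)\big(\psi(\Pi_{k+1})-\psi(\Pi_k)\big).
\end{equation}

Let $g\in\Gamma$ take $\Pi_0$ to $\Pi_2$. Then $g(p_r)=p_{r+2}$. A loxodromic element of $\Gamma$ fixes no parabolic point, so whether $g$ is loxodromic or parabolic, $p_r$ converges to a fixed point of $g$ as $r\to\infty$, and also as $r\to-\infty$. Since $\gamma$ is generic, $\gamma\cdot S_k=0$ for all but finitely many $k$. Hence $\sum_k\gamma\cdot Q_k=0$. Summation by parts shows that \eqref{eq:side} equals
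\[ -\sum_k(\gamma\cdot Q_k)\big(\psi(\Pi_k)-b\big) \]
for any constant $b$. Take $b$ to be the midpoint of the range of $\psi$ on $T$, which is finite by Lemma \ref{lemma:linesmall}.
\end{proof}

\subsection{Heights in a flat}
We assign weights to the edges of $D$. Each of the $2t$ edges that do not lie on a bigon has weight one. In a twist region with at least two crossings, choose one bigon edge on each of the two arcs of $L$ running through it, and give these weight one. All other edges have weight zero. If $\theta(K)$ is the total weight on a component $K$, then
\begin{equation}\label{eq:weight}
\sum_K\theta(K)=2(t+t_2).
\end{equation}

The \emph{height} $h_E$ on a flat $E$ is the function of the row that increases, from each row to the next, by the weight of the corresponding edge of $D$. It is defined up to sign and an additive constant. Put
\[ d_E(y,y')=|h_E(y)-h_E(y')|. \]
The edges within a passage have total weight at most one. So \emph{every small set has $d_E$--diameter at most $3$.}

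We now compare the projections to two different flats.

\begin{lemma}\label{lemma:twoflats}
Let $E$ and $E'$ be distinct flats with $R=E\cap E'\neq\emptyset$, and let $y$ be a vertex of $X$.
\begin{enumerate}
\item If $\pi_{E'}(y)\notin R$, then $\pi_E(y)$ lies in a small subset of $E$ that meets $R$.
\item Either $R\cup\{\pi_E(y)\}$ is small in $E$, or $R\cup\{\pi_{E'}(y)\}$ is small in $E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\pi_{E'}(y)\notin R$. Then some wall $P'$ bordering $R$ in $E'$ separates $y$ from $R$. Let $S$ be the projection to $E$ of the half-space beyond $P'$. By Lemma \ref{lemma:halfspace}, $S$ is a small straight segment. It contains $\pi_E(y)$ and the side of $R$ facing $P'$. This proves (1).

If either projection of $y$ lies in $R$, then (2) follows from Lemma \ref{lemma:intersection}. Otherwise, in addition to $P'$ and $S$, we have a wall $P$ bordering $R$ in $E$ and separating $y$ from $R$. It gives a small straight segment $S'\subset E'$ containing $\pi_{E'}(y)$ and the side of $R$ facing $P$. Since $P$ crosses $S$, it crosses $P'$. So these two walls have different colors.

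If $R$ is a straight segment, then one of the two walls faces all of $R$. Hence $S$ or $S'$ contains $R$, and (2) holds.

If $R$ contains a square, let $u$ be the corner where the sides facing $P$ and $P'$ meet. Each of $S$ and $S'$ runs along a side of $R$ and continues beyond $u$, so $u$ is an interior vertex of both. By Lemma \ref{lemma:intersection}, in one of the flats, say $E$, the passage that contains $u$ also contains all rows of $R$ but the first and last. By Lemma \ref{lemma:halfspace}, it contains all interior vertices of $S$. So $R\cup S$ is small in $E$.
\end{proof}

\begin{lemma}\label{lemma:order}
Let $(z,w)$ be a generic geodesic, and let $E$ and $E'$ be distinct flats with $d_E(z,w)>6$ and $d_{E'}(z,w)>6$. Then, after possibly exchanging $E$ and $E'$, every vertex $y$ of $X$ satisfies
\[ d_E(y,w)\leq3 \qquad\text{or}\qquad d_{E'}(y,z)\leq3. \]
\end{lemma}

\begin{proof}
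Replace $z$ and $w$ by vertices with the same projections to the two flats.

Suppose first that the flats are disjoint. A separating wall bounds half-spaces $Z\supset E$ and $Z'\supset E'$. By Lemma \ref{lemma:halfspace}, $Z'$ has $d_E$--diameter at most $3$, and $Z$ has $d_{E'}$--diameter at most $3$. So $z$ and $w$ lie on opposite sides, say $z\in Z$ and $w\in Z'$. Every $y$ lies in $Z'$ or in $Z$, and the conclusion follows.

Now suppose $R=E\cap E'\neq\emptyset$, and apply Lemma \ref{lemma:twoflats}(2) to $z$ and to $w$. The union of two small sets that meet has diameter at most $6$, so the same alternative cannot hold for both points. Thus we may assume that $R\cup\{\pi_E(w)\}$ is small in $E$, and $R\cup\{\pi_{E'}(z)\}$ is small in $E'$. If $\pi_{E'}(z)$ were not in $R$, then Lemma \ref{lemma:twoflats}(1) would give $d_E(z,w)\leq6$. So $\pi_{E'}(z)\in R$, and similarly $\pi_E(w)\in R$. The conclusion now follows from Lemma~\ref{lemma:twoflats}(2) applied to $y$.
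\end{proof}

Fix a generic geodesic $\gamma=(z,w)$. For each flat $E$, we define a \emph{truncated height} $\psi_E$. If $d_E(z,w)\leq9$, let $\psi_E=0$. Otherwise, take the interval with endpoints $h_E(z)$ and $h_E(w)$, and shorten it by $9/2$ at each end. Let $\psi_E(y)$ be the point of the shortened interval that is nearest to $h_E(y)$. In both cases,
\begin{equation}\label{eq:rise}
|\psi_E(w)-\psi_E(z)|=\big(d_E(z,w)-9\big)_+.
\end{equation}
The purpose of the truncation is the following bound on the total change in all these functions.

\begin{prop}\label{prop:osc}
Let $s\leq3$, and let $Y$ be a set of vertices of $X$ that has $d_E$--diameter at most $s$ for every flat $E$. Then $\sum_E\osc_Y\psi_E\leq s$.
\end{prop}

\begin{proof}
Call $E$ \emph{active} if $\psi_E$ is not constant on $Y$. This implies $d_E(z,w)>9$. Each term of the sum is at most $s$, so we may assume that at least two flats are active. Say that an active flat $E$ has \emph{type $z$} if $d_E(y,z)\leq3$ for some $y\in Y$, and define \emph{type $w$} in the same way. No active flat has both types, since that would give $d_E(z,w)\leq3+s+3\leq9$.

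Let $E$ and $E'$ be distinct active flats, ordered as in Lemma \ref{lemma:order}. The function $\psi_{E'}$ is constant on the vertices $y$ with $d_{E'}(y,z)\leq3$. So some $y\in Y$ fails this inequality, and hence satisfies $d_E(y,w)\leq3$. Thus $E$ has type $w$. Similarly, $E'$ has type $z$.

So any two active flats have different types, and there are exactly two of them. For each, all of $Y$ lies within $3+s$ of $z$, or all of $Y$ lies within $3+s$ of $w$. Its truncated height therefore varies on $Y$ by at most $(3+s-9/2)_+\leq s/2$.
\end{proof}

\subsection{Bounding cusp area}
We can now prove the general estimate. It gives information about each cusp separately.

\begin{theorem}\label{thm:components}
Let $L$ be a hyperbolic link with a prime alternating diagram that has $t$ twist regions, of which $t_2$ have at least two crossings. Then
\[ \sum_K\frac{\theta(K)^2}{a(K)}\ \leq\ 18\pi\,(t+3t_2-2). \]
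\end{theorem}

\begin{proof}
Let $\T$ consist of the core triangles and the twist triangles. For generic $\gamma=(z,w)$, let $\Phi(\gamma,E)=(d_E(z,w)-9)_+$, and define
\[ m(\gamma,E,\Delta)=\begin{cases} \osc_F\psi_E & \text{if $\Delta$ is a core triangle of the face $F$,}\\[2pt] \frac12\osc_T\psi_E & \text{if $\Delta$ is a twist triangle of the line $T$.}\end{cases} \]
These do not depend on the choices of sign and constant in $h_E$, so they are $\Gamma$--invariant. Equation \eqref{eq:rise} and Proposition \ref{prop:telescope} give the first hypothesis of Proposition \ref{prop:crofton}.

For every flat $E$, a face has $d_E$--diameter at most $1$, and a twist line has $d_E$--diameter at most $3$ by Lemma \ref{lemma:linesmall}. So Proposition \ref{prop:osc} gives the second hypothesis, with $\omega=1$ on core triangles and $\omega=3/2$ on twist triangles. Therefore
\[ \sum_K\int_{\G/\Gamma_K}\Phi(\gamma,E_K)\,d\lambda\ \leq\ \frac{\pi^2}2\left(2t-4+\frac32\cdot4t_2\right)=\pi^2(t+3t_2-2). \]

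As a function on $\CC$, the height of $E_K$ is invariant under the meridian and changes by $\pm\theta(K)$ under a longitude. So it differs by a bounded invariant function from a linear function $\ell$ with $|\nabla\ell|=\theta(K)/a(K)$. Lemma \ref{lemma:jensen}, with $k=9$, gives
\[ \int_{\G/\Gamma_K}\Phi(\gamma,E_K)\,d\lambda\ \geq\ \frac{\pi\,\theta(K)^2}{18\,a(K)}. \]
The theorem follows by combining the two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:links}]
By \eqref{eq:weight}, the Cauchy--Schwarz inequality and Theorem~\ref{thm:components},
\[ 4(t+t_2)^2\ \leq\ a(L)\sum_K\frac{\theta(K)^2}{a(K)}\ \leq\ 18\pi\,(t+3t_2)\,a(L). \]
Since $9(t+t_2)^2-8t(t+3t_2)=(t-3t_2)^2\geq0$, we conclude that
\[ a(L)\ \geq\ \frac{2}{9\pi}\cdot\frac{(t+t_2)^2}{t+3t_2}\ \geq\ \frac{16}{81\pi}\,t. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:slope}]
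Suppose first that $K$ is the figure-eight knot or the knot $5_2$. A reduced alternating diagram has minimal crossing number, so $t\leq5$. Every slope on $\bdy C$ has length at least $1$, and so $\area(\bdy C)\geq\sqrt3/2>5A$. Both results hold in this case.

Otherwise, the meridian of $\bdy C$ has length $\mu\geq2^{1/4}$, by Theorem \ref{thm:waist}. So Theorem~\ref{thm:links} gives
\[ \area(\bdy C)=\mu^2a(K)\ \geq\ \frac{16\sqrt2}{81\pi}\,t=A\,t. \]
The component of a non-meridional slope perpendicular to the meridian is a non-zero integer multiple of $\area(\bdy C)/\mu=\mu\,a(K)$. Hence the slope has length at least $2^{1/4}a(K)\geq2^{-1/4}A\,t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adams:qf} C.~Adams, \emph{Noncompact Fuchsian and quasi-Fuchsian surfaces in hyperbolic 3-manifolds}, Algebr. Geom. Topol. \textbf{7} (2007), 565--582.

\bibitem{adams:waist} C.~Adams, \emph{Waist size for cusps in hyperbolic 3-manifolds II}, Geom. Dedicata \textbf{203} (2019); arXiv:1703.01324.

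\bibitem{acfgk} C.~Adams, A.~Colestock, J.~Fowler, W.~Gillam, and E.~Katerman, \emph{Cusp size bounds from singular surfaces in hyperbolic 3-manifolds}, Trans. Amer. Math. Soc. \textbf{358} (2006), 727--741.

\bibitem{bavier} B.~Bavier, \emph{Cusp volumes of alternating knots on surfaces}, Algebr. Geom. Topol. \textbf{22} (2022); arXiv:2007.09088.

\bibitem{behrstock} J.~Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. \textbf{10} (2006), 1523--1578.

\bibitem{bhs} J.~Behrstock, M.~Hagen, and A.~Sisto, \emph{Hierarchically hyperbolic spaces, I: Curve complexes for cubical groups}, Geom. Topol. \textbf{21} (2017), 1731--1804.

\bibitem{bbf} M.~Bestvina, K.~Bromberg, and K.~Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 1--64.

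\bibitem{bh} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{fkp:filling} D.~Futer, E.~Kalfagianni, and J.~Purcell, \emph{Dehn filling, volume, and the Jones polynomial}, J. Differential Geom. \textbf{78} (2008), 429--464.

\bibitem{fkp:farey} D.~Futer, E.~Kalfagianni, and J.~Purcell, \emph{Cusp areas of Farey manifolds and applications to knot theory}, Int. Math. Res. Not. (2010); arXiv:0808.2716.

\bibitem{fkp:qf} D.~Futer, E.~Kalfagianni, and J.~Purcell, \emph{Quasifuchsian state surfaces}, Trans. Amer. Math. Soc. \textbf{366} (2014); arXiv:1209.5719.

\bibitem{lackenby} M.~Lackenby, \emph{The volume of hyperbolic alternating link complements}, with an appendix by I.~Agol and D.~Thurston, Proc. London Math. Soc. \textbf{88} (2004), 204--224.

\bibitem{lp} M.~Lackenby and J.~Purcell, \emph{Cusp volumes of alternating knots}, Geom. Topol. \textbf{20} (2016), 2053--2078.

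\bibitem{menasco} W.~Menasco, \emph{Polyhedra representation of link complements}, Low-dimensional topology, Contemp. Math. \textbf{20}, Amer. Math. Soc., 1983, 305--325.

\bibitem{purcell:cusps} J.~Purcell, \emph{Cusp shapes under cone deformation}, J. Differential Geom. \textbf{80} (2008), 453--500.

\bibitem{purcell:book} J.~Purcell, \emph{Hyperbolic knot theory}, Graduate Studies in Mathematics \textbf{209}, Amer. Math. Soc., 2020.

\bibitem{sageev} M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. \textbf{71} (1995), 585--617.

\bibitem{sakai-sakuma} S.~Sakai and M.~Sakuma, \emph{Two-parabolic-generator subgroups of hyperbolic 3-manifold groups}, arXiv:2302.11031.

\bibitem{santalo} L.~Santal\'o, \emph{Integral geometry and geometric probability}, Addison-Wesley, 1976.

\end{thebibliography}

\end{document}
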